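\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hex}{\mathbb H}
\newcommand{\cF}{\mathcal F}

\title{Hexagonal Cylinders and Small Cubic Graphs\\ with Tur\'an Exponent Near $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janzer disproved a conjecture of Erd\H os and Simonovits by constructing cubic graphs with extremal number $O(n^{4/3+\varepsilon})$. His graphs have order about $\varepsilon^{-3}$, while random graphs show that order $\Omega(\varepsilon^{-1})$ is necessary. We close this gap: hexagonal tori of order $O(\varepsilon^{-1})$ suffice. We also show that hexagonal cylinders of fixed circumference $12,16,20,\ldots$ have extremal number $\Theta(n^{4/3})$, extending the theorem of Gao, Janzer, Liu and Xu on the planar honeycomb. Both results come from determining, up to a constant factor, the number of edges that forces a family of cycles in which every edge can be replaced in many ways. The main tool is a Schatten-norm bound for the large entries of the codegree matrix.
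\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. If $H$ is cubic and has $h$ vertices, the probabilistic deletion method \cite[Theorem~2.26]{FS} gives
\begin{equation}\label{eq:random}
 \ex(n,H)=\Omega\bigl(n^{2-\frac{h-2}{3h/2-1}}\bigr)
 =\Omega\bigl(n^{\frac43+\frac{8}{9h-6}}\bigr).
\end{equation}
Erd\H os and Simonovits conjectured that a bipartite graph satisfies $\ex(n,H)=O(n^{3/2})$ exactly when it is $2$-degenerate. Janzer \cite{J} refuted this by finding, for every $\varepsilon>0$, a cubic graph with $\ex(n,H)=O(n^{4/3+\varepsilon})$. Let $h(\varepsilon)$ be the least order of such a graph. His construction and \eqref{eq:random} give
\[
 \Omega(\varepsilon^{-1})\le h(\varepsilon)\le O(\varepsilon^{-3}).
\]
The construction starts from a cycle and replaces its edges one after another. The proof needs that cycle to have length at least $8/\varepsilon$.

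Gao, Janzer, Liu and Xu \cite{GJLX} used replacement arguments to study tilings. For quadrangulations they treated the plane, the cylinder and the torus. For the hexagonal tiling they treated the plane, proving the bound $O(n^{4/3})$ for every finite piece. We treat hexagonal cylinders and tori of fixed circumference, and in doing so determine the order of $h(\varepsilon)$.

The \emph{honeycomb} $\Hex$ has vertices $u_z,v_z$ for $z\in\Z^2$ and edges
\[
 u_zv_z,\qquad v_zu_{z+e_1},\qquad v_zu_{z+e_2}.
\]
We call $z$ a \emph{cell}. For $a,b\ge1$, the \emph{hexagonal cylinder} $\Hex_{a,b}$ is obtained by reading cells modulo $(a,b)$. Its shortest non-contractible cycles have length $2(a+b)$, which we call its circumference.

\begin{theorem}[Hexagonal cylinders]\label{thm:cylinder}
Let $a,b\ge1$, with $a+b$ even and at least $6$. Every finite subgraph $H$ of $\Hex_{a,b}$ satisfies $\ex(n,H)=O(n^{4/3})$. If $H$ contains a hexagon, then
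\[
 \ex(n,H)=\Theta(n^{4/3}).
\]
\end{theorem}

Every finite piece of $\Hex$ lies in a sufficiently wide cylinder, so the planar bound is a special case.

The \emph{hexagonal torus} $T_{m,k}$ is obtained by reading cells modulo both $(m,m)$ and $(k,-k)$. For $m,k\ge3$ it is a cubic bipartite graph on $4mk$ vertices.

\begin{theorem}[Hexagonal tori]\label{thm:torus}
For all fixed $m,k\ge3$,
\[
 \Omega\bigl(n^{\frac43+\frac{2}{9mk}}\bigr)\le \ex(n,T_{m,k})
 \le O\bigl(n^{\frac43+\frac{2m}{k}}\bigr).
\]
Consequently $h(\varepsilon)=\Theta(\varepsilon^{-1})$ as $\varepsilon\to0$.
\end{theorem}

Both theorems rest on one statement about cycles. Let $\cF$ be a family of closed walks $(w_i)_{i\in\Z/2\ell\Z}$ in a graph. For a set $I$ of positions, an \emph{$I$-class} is a maximal set of members of $\cF$ that agree outside $I$. An \emph{edge class} is an $\{i,i+1\}$-class for some $i$. We call $\cF$ \emph{$R$-spread} if it is non-empty and, for every $i$, every $\{i,i+1\}$-class $P$, every $j\in\{i,i+1\}$ and every vertex $x$,
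\begin{equation}\label{eq:spread}
 |\{w\in P:w_j=x\}|\le |P|/R.
\end{equation}
For families of cycles this is, up to a factor $2$, Janzer's notion of a nice family \cite{J}.

\begin{theorem}[Threshold for spread families]\label{thm:spread}
For every even $\ell\ge6$ there is a constant $C_\ell$ such that, for all $R\ge1$, every $n$-vertex graph with at least $C_\ell R^{2/3}n^{4/3}$ edges has an $R$-spread family of cycles of length $2\ell$.
\end{theorem}

The bound is best possible up to the constant whenever $3\le R\le n$; see Remark~\ref{rem:sharp}.

The difficulty lies in pairs of vertices with large codegree, which can account for all replacements of an edge while one of its ends stays fixed. Janzer separates the cases of few and many $4$-cycles, and in the second case uses cycles having every other vertex in one neighbourhood. We use such cycles too, but to bound an operator norm. We split the codegree matrix into dyadic levels and prove one trace inequality for each level. Applied inside neighbourhoods, it shows that the operator norms of the levels decay geometrically. Applied to the whole graph, it transfers that decay to their Schatten norms. The levels can then be summed with no loss depending on $n$.

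Section~2 collects the known tools. Section~3 proves the bounds on the codegree matrix, and Section~4 deduces Theorem~\ref{thm:spread}. Section~5 embeds the cylinders and tori. Section~6 describes what the method leaves open.

\section{Preliminaries}

Graphs are simple, and all host graphs are finite. We write $c(x,x')=|N(x)\cap N(x')|$, allowing $x=x'$. For a real symmetric matrix $B$, let $\|B\|$ be its operator norm and $\|B\|_{S_p}$ the $\ell^p$ norm of its eigenvalues. Let $B[S]$ be its principal submatrix on $S$. For even $\ell$,
\[
 \|B\|^\ell\le\|B\|_{S_\ell}^\ell=\tr B^\ell.
\]
We use the triangle inequality for $\|\cdot\|_{S_\ell}$ and the Schatten H\"older inequality \cite{Simon} in the form
\begin{equation}\label{eq:holder}
 |\tr(BM^{\ell-1})|\le\|B\|_{S_\ell}\|M\|_{S_\ell}^{\ell-1}.
\end{equation}

\subsection{Known tools}

The first is the Erd\H os--Simonovits regularization lemma, in the form given by Jiang and Seiver and specialized to the exponent $4/3$.

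\begin{lemma}[Regularization {\cite{JS}}]\label{lem:regular}
There are absolute constants $\Lambda$ and $n_0$ with the following property. Let $C\ge1$ and $n\ge n_0$. Every $n$-vertex graph with at least $Cn^{4/3}$ edges has a non-empty subgraph $G'$ with
\[
 e(G')\ge\tfrac25C\,v(G')^{4/3},\qquad \Delta(G')\le\Lambda\,\delta(G').
\]
\end{lemma}

The second is Janzer's lemma on closed walks without conflicts. It is proved in \cite[Section~2]{J} by the method of \cite{Jrainbow}.

\begin{lemma}[Conflict-free closed walks]\label{lem:conflict}
Let $k\ge2$, let $\Gamma$ be an $N$-vertex graph with at least one edge, and let $\sim$ be a symmetric relation on $V(\Gamma)$. Suppose that, for all vertices $p$ and $q$, at most $\beta d_\Gamma(q)$ neighbours $q'$ of $q$ satisfy $p\sim q'$. If
\[
 \beta<\bigl(2^{20}k^3(\log_2N)^4N^{1/k}\bigr)^{-1},
\]
then $\Gamma$ has a closed walk $(p_t)_{t\in\Z/2k\Z}$ with $p_t\not\sim p_{t'}$ whenever $t\ne t'$.
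\end{lemma}

The third is the standard deletion argument, used in the same way in \cite{J}.

\begin{lemma}[Pruning]\label{lem:prune}
Let $\cF$ be a finite set, let $P_1,\ldots,P_N$ be sets, and let $a_1,\ldots,a_N\ge0$ be thresholds with $\sum_j a_j<|\cF|$. There is a non-empty $\cF'\subseteq\cF$ such that each $P_j\cap\cF'$ is empty or has at least $a_j$ elements.
\end{lemma}

\begin{proof}
While some $P_j$ meets the current set in a positive number of elements smaller than $a_j$, delete those elements. Each index is used at most once, so fewer than $|\cF|$ elements are deleted.
\end{proof}

\section{Cyclic traces of the codegree matrix}

Throughout this section, $\ell\ge6$ is even, $R\ge1$, and $G$ is an $n$-vertex graph with maximum degree $\Delta\ge1$ that has \emph{no} $R$-spread family of closed walks of length $2\ell$. Put
\begin{equation}\label{eq:parameters}
 K_0=8\ell R,\qquad \eta=\frac{K_0^2\,n}{\Delta^3}.
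\end{equation}
For $K\ge K_0$, define the symmetric matrix
\[
 B_K(x,x')=
 \begin{cases}
 c(x,x'),&K\le c(x,x')<2K,\\
 0,&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}[Trace inequality]\label{lem:trace}
For every $K\ge K_0$ and every non-empty $S\subseteq V(G)$,
\[
 \tr\bigl(B_K[S]^\ell\bigr)\le K_0K\Delta\,|S|\,\|B_K[S]\|^{\ell-2}.
\]
\end{lemma}

\begin{proof}
Write $B=B_K[S]$ and $Q=\Delta|S|\|B\|^{\ell-2}$. Let $\cF$ consist of the closed walks $x_1y_1\cdots x_\ell y_\ell$ with $x_i\in S$ and $K\le c(x_i,x_{i+1})<2K$ for all $i\in\Z/\ell\Z$. The $y_i$ need not lie in $S$. Then $|\cF|=\tr B^\ell$. Suppose that $|\cF|>K_0KQ$.

We count two kinds of classes. A class in which only $y_i$ varies has size in $[K,2K)$. For each $i$ there are therefore at most $|\cF|/K$ such classes.

If two consecutive positions are removed, what remains is a walk with $\ell-1$ vertices $x_j$, the $\ell-2$ vertices $y_j$ between them, and one further vertex at an end. For a given pair of positions, the number of edge classes is thus at most
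\[
 \Delta\,\mathbf 1^{\mathsf T}B^{\ell-2}\mathbf 1\le Q.
\]

Give the classes of the first kind the threshold $R$, and give the edge classes the threshold $2KR$. The thresholds sum to at most
\[
 \frac{\ell R}{K}|\cF|+4\ell KRQ
 \le\frac18|\cF|+\frac12K_0KQ<|\cF|.
\]
Let $\cF'$ be the family supplied by Lemma~\ref{lem:prune}.

Regard an edge class $P$ of $\cF'$ as a set of pairs $(x,y)$, where $x$ occupies one of the positions $x_j$. We have $|P|\ge2KR$, and every $x$ that occurs does so at least $R$ and fewer than $2K$ times. The upper bound shows that each $x$ occurs at most $|P|/R$ times. The lower bound shows that at most $|P|/R$ different vertices $x$ occur, so each $y$ also occurs at most $|P|/R$ times. Hence $\cF'$ is $R$-spread, a contradiction.
\end{proof}

We first apply the lemma to neighbourhoods.

\begin{lemma}[Operator-norm decay]\label{lem:op}
For every $K\ge K_0$,
\[
 \|B_K\|\le\Delta^2\sqrt{K_0/K}.
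\]
\end{lemma}

\begin{proof}
Let $y$ be a non-isolated vertex. Since $\ell$ is even and $|N(y)|\le\Delta$, Lemma~\ref{lem:trace} with $S=N(y)$ gives
\[
 \|B_K[N(y)]\|^2\le K_0K\Delta^2.
\]
Let $A_y$ be the zero-one matrix on $V(G)$ that indicates the pairs $x,x'\in N(y)$ with $K\le c(x,x')<2K$. On $N(y)\times N(y)$ we have $0\le A_y\le B_K/K$ entrywise. The operator norm is monotone on entrywise non-negative matrices, so $\|A_y\|\le\Delta\sqrt{K_0/K}$.

A pair $x,x'$ lies in exactly $c(x,x')$ neighbourhoods, and hence $B_K=\sum_yA_y$. For every real vector $f$,
\[
 |f^{\mathsf T}B_Kf|
 \le\sum_y\|A_y\|\sum_{x\in N(y)}f(x)^2
 \le\Delta^2\sqrt{K_0/K}\,\|f\|_2^2.
\]
As $B_K$ is symmetric, the claim follows.
\end{proof}

We next apply it to the whole vertex set. Let
\[
 B_*=\sum_{j\ge0}B_{2^jK_0}
\]
be the matrix that retains all codegrees at least $K_0$.

\begin{proposition}[Schatten bound for large codegrees]\label{prop:schatten}
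We have $\|B_*\|_{S_\ell}\le10\,\eta^{1/\ell}\Delta^2$.
\end{proposition}

\begin{proof}
Let $K=2^jK_0$. By Lemma~\ref{lem:trace} with $S=V(G)$ and Lemma~\ref{lem:op},
\[
 \|B_K\|_{S_\ell}^\ell
 \le 2^jK_0^2\Delta n\,\bigl(2^{-j/2}\Delta^2\bigr)^{\ell-2}
 =\eta\,2^{-j(\ell-4)/2}\Delta^{2\ell}.
\]
Since $\ell\ge6$, we have $(\ell-4)/(2\ell)\ge1/6$, and so
\[
 \|B_K\|_{S_\ell}\le2^{-j/6}\eta^{1/\ell}\Delta^2.
\]
Now use the triangle inequality and $\sum_{j\ge0}2^{-j/6}<10$.
\end{proof}

\section{Spread families of cycles}

\subsection{Almost-regular graphs}

\begin{proposition}[Spread closed walks]\label{prop:walks}
Let $\ell\ge6$ be even and let $R\ge1$. Let $G$ be an $n$-vertex graph whose maximum degree $\Delta$ satisfies $\Delta\le\Lambda\delta(G)$ and
\[
 \Delta^3\ge(40\ell\Lambda^2)^\ell(8\ell R)^2n.
\]
Then $G$ has an $R$-spread family of closed walks of length $2\ell$.
\end{proposition}

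\begin{proof}
Suppose not, so that the results of Section~3 apply. In the notation of \eqref{eq:parameters}, the hypothesis reads $\eta\le(40\ell\Lambda^2)^{-\ell}$.

Let $M=(c(x,x'))$ be the square of the adjacency matrix. The number of closed walks of length $2\ell$ is $Z=\|M\|_{S_\ell}^\ell$, and
\[
 \|M\|_{S_\ell}\ge\|M\|\ge\delta(G)^2\ge\Delta^2/\Lambda^2.
\]
For a fixed position $i$, exactly $\tr(B_*M^{\ell-1})$ of these walks have $c(w_{i-1},w_{i+1})\ge K_0$. By \eqref{eq:holder} and Proposition~\ref{prop:schatten},
\[
 \tr(B_*M^{\ell-1})
 \le\frac{\|B_*\|_{S_\ell}}{\|M\|_{S_\ell}}\,Z
 \le10\eta^{1/\ell}\Lambda^2Z\le\frac{Z}{4\ell}.
\]
Let $\cF$ consist of the walks with $c(w_{i-1},w_{i+1})<K_0$ at all $2\ell$ positions. Then
\[
 |\cF|\ge\tfrac12Z\ge\tfrac12(\Delta/\Lambda)^{2\ell}.
\]

An edge class is specified by its two free positions and a walk of length $2\ell-3$. Hence $\cF$ has at most $2\ell n\Delta^{2\ell-3}$ edge classes. Give each the threshold $K_0R$. The thresholds sum to at most
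\[
 2\ell K_0R\,n\Delta^{2\ell-3}=\tfrac14\eta\Delta^{2\ell}<|\cF|.
\]
By Lemma~\ref{lem:prune}, there is a non-empty subfamily whose edge classes all have size at least $K_0R$. Fixing one of the two free vertices in such a class leaves fewer than $K_0$ choices for the other. The subfamily is therefore $R$-spread, a contradiction.
\end{proof}

\subsection{From closed walks to cycles}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Put $R'=8\ell^2R$. If $C_\ell$ is large, the edge hypothesis forces $n\ge n_0$. Lemma~\ref{lem:regular} gives a subgraph $G'$ with $\Delta(G')\le\Lambda\delta(G')$ and
\[
 \Delta(G')^3\ge\bigl(\tfrac45C_\ell\bigr)^3R^2\,v(G').
\]
For large $C_\ell$, Proposition~\ref{prop:walks} yields an $R'$-spread family $\cF$ of closed walks in $G'$.

Let $i\ne j$ be positions. Choose two consecutive positions that include $i$ and not $j$. In each corresponding edge class, $w_j$ is fixed, so \eqref{eq:spread} shows that at most $|\cF|/R'$ members of $\cF$ have $w_i=w_j$. The set $\cF_0$ of members with no repeated vertex thus satisfies
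\[
 |\cF_0|\ge\Bigl(1-\frac{2\ell^2}{R'}\Bigr)|\cF|\ge\tfrac34|\cF|.
\]

Apply Lemma~\ref{lem:prune} to $\cF_0$, giving each edge class $P$ of $\cF$ the threshold $|P|/(4\ell)$. These thresholds sum to $|\cF|/2$. In the resulting non-empty family of cycles, every edge class retains at least a $1/(4\ell)$ fraction of the corresponding class of $\cF$. The family is $R'/(4\ell)$-spread, and hence $R$-spread.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $3\le R\le n$ and $t=\lfloor R/3\rfloor$. Take a graph of girth at least $8$ with $\lfloor n/t\rfloor$ vertices and $\Omega((n/t)^{4/3})$ edges \cite{Benson}. Replace each vertex by $t$ twins. The resulting graph has $\Omega(R^{2/3}n^{4/3})$ edges.

In the original graph, there is at most one walk of length $3$ between non-adjacent vertices $p$ and $q$. If $p$ and $q$ are adjacent, every such walk has the form $p,z,p,q$ or $p,q,z,q$. So, for any $\{i,i+1\}$-class in the blow-up, there are sets $U$ and $U'$ of $t$ vertices such that every member has $w_i\in U$ or $w_{i+1}\in U'$. Condition \eqref{eq:spread} would give $1\le2t/R$, which is false. The blow-up therefore has no $R$-spread family.
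\end{remark}

\section{Cylinders and tori}

The embeddings below follow the replacement schemes of \cite{J,GJLX}.

\subsection{Cylinders}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
The lower bound follows from $\ex(n,C_6)=\Omega(n^{4/3})$ \cite{Benson}.

For the upper bound, put $\ell=a+b$. The \emph{level} of a cell is the sum of its coordinates modulo $\ell$. A \emph{ring} is a cyclic sequence of cells $(z_i)_{i\in\Z/\ell\Z}$, with $z_i$ at level $i$ and every step $z_{i+1}-z_i$ equal to $e_1$ or $e_2$. It determines the cycle
\[
 u_{z_0}v_{z_0}u_{z_1}v_{z_1}\cdots u_{z_{\ell-1}}v_{z_{\ell-1}}
\]
in $\Hex_{a,b}$.

A ring has $a$ steps $e_1$ and $b$ steps $e_2$. Since $a,b\ge1$, some cell $z_i$ is entered by $e_1$ and left by $e_2$. Replacing it by $z_i+e_2-e_1$ gives another ring; call this a \emph{move at level $i$}. Starting from any ring, make an infinite sequence of moves. Each move introduces a new cell.

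The cells at levels $i$ and $i+1$, with the edges between these levels, form a two-way infinite path. A ring uses one edge of this path. A move at level $i$ requires that step to be $e_2$ and changes it to $e_1$, and a move at level $i+1$ does the reverse. Thus moves at the two levels alternate, and each advances the ring by one edge along the path. It follows that every level is moved infinitely often, and that the rings cover all vertices and edges beyond the initial ring.

Translate $H$ by a large multiple of $e_2-e_1$. It then lies in the union of the rings obtained within the first $N$ moves, for some $N$. This union has $h=2\ell+2N$ vertices.

Let $R=2h+1$, and let $G$ be an $n$-vertex graph with at least $C_\ell R^{2/3}n^{4/3}$ edges. Take an $R$-spread family $\cF$ of $2\ell$-cycles from Theorem~\ref{thm:spread}, and map the initial ring to any member. At each move, consider the edge class of the current cycle in which the two vertices of the moved cell vary. At most a fraction $2h/R<1$ of its members put a previously used vertex in either position. Map the new ring to one of the other members. After $N$ moves we have embedded $H$.
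\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The lower bound is \eqref{eq:random} with $h=4mk$.

For the upper bound, describe a cell by the sum $i$ and the difference $t$ of its coordinates. The cells of $T_{m,k}$ become the pairs
\[
 (i,t)\in\Z/2m\Z\times\Z/2k\Z,\qquad i\equiv t\pmod2,
\]
and its edges are $u_{i,t}v_{i,t}$ and $v_{i,t}u_{i+1,t\pm1}$.

Put $\ell=2m$ and $R=n^{3m/k}$. Let $G$ have $n$ vertices and at least $C_\ell n^{4/3+2m/k}$ edges. By Theorem~\ref{thm:spread}, it has an $R$-spread family $\cF$ of $2\ell$-cycles. Divide each $w\in\cF$ into the pairs $(w_{2i},w_{2i+1})$ for $i\in\Z/\ell\Z$. The pairs with even $i$ form the \emph{even half} of $w$, and the others form its \emph{odd half}.

Let $\Gamma$ be the bipartite graph on two copies of $V(G)^\ell$ in which the two halves of each member of $\cF$ are joined. Write $p\sim q$ if the tuples $p$ and $q$ share a vertex of $G$.

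Fix a tuple $q$ and a pair of positions $\{2i,2i+1\}$ in the opposite half. The cycles extending $q$ form a disjoint union of $\{2i,2i+1\}$-classes. By \eqref{eq:spread}, at most $d_\Gamma(q)/R$ neighbours of $q$ have a prescribed vertex in a prescribed position. Thus the first hypothesis of Lemma~\ref{lem:conflict} holds with $\beta=\ell^2/R$. The graph $\Gamma$ has $N=2n^{2m}$ vertices, so the required bound on $\beta$ holds for large $n$.

We obtain a closed walk $(p_t)_{t\in\Z/2k\Z}$ of pairwise disjoint tuples. Index it so that $p_t$ is an even half when $t$ is even. Each $p_t$ is half of a cycle and so has distinct entries. Send $(u_{i,t},v_{i,t})$ to the pair with index $i$ in $p_t$. This map is injective. It preserves edges because $p_t$ and $p_{t\pm1}$ together form a member of $\cF$. Hence $G$ contains $T_{m,k}$.

Finally, for $0<\varepsilon<1$, take $m=3$ and $k=\lceil6/\varepsilon\rceil$. Together with \eqref{eq:random}, this gives
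\[
 \frac{8}{9\varepsilon}\le h(\varepsilon)\le12\Bigl\lceil\frac6\varepsilon\Bigr\rceil.
 \qedhere
\]
\end{proof}

\section{Further questions}

The restrictions on $\ell$ enter in two places. Evenness lets a trace control the absolute values of the eigenvalues. The condition $\ell>4$ makes the dyadic sum in Proposition~\ref{prop:schatten} converge.

\begin{problem}[Remaining circumferences]
Does Theorem~\ref{thm:cylinder} hold when $a+b=4$, or when $a+b\ge5$ is odd?
\end{problem}

The upper bound in Theorem~\ref{thm:torus} is useful only when $k$ is large compared with $m$.

\begin{problem}[Balanced tori]
Is it true that, for every $\varepsilon>0$, we have $\ex(n,T_{k,k})=O(n^{4/3+\varepsilon})$ for all sufficiently large $k$?
\end{problem}

Our results concern degree three only. They do not prove Janzer's conjecture that, for every odd $s$ and every $\varepsilon>0$, some $s$-regular graph has extremal number $O(n^{2-2/s+\varepsilon})$, which is meaningful for $s\ge3$. The proof of Lemma~\ref{lem:trace} uses the fact that removing two adjacent vertices from a cycle leaves a path, and we have no substitute for this in higher degree.

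\end{document}
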